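# A Polish enlargement of the sublinearly Morse boundary, and Poisson boundaries of acylindrically hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We embed all the sublinearly Morse boundaries of a proper geodesic space in one Polish boundary. It has an explicit metric for which quasi-isometries induce bi-Lipschitz maps. We then prove that a sublinearly Morse boundary models the Poisson boundary for every finitely generated acylindrically hyperbolic group, including $\mathrm{Out}(F_n)$, and every non-elementary measure with finite first moment. The relation we obtain between the tail of the measure and the sublinear function is sharp. For arbitrary groups that are not virtually cyclic, we show that a sublinearly Morse boundary carries at most one stationary measure for each generating random walk.

## 1. Introduction

Throughout, $\kappa:[0,\infty)\to[1,\infty)$ is concave and nondecreasing, with $\kappa(t)=o(t)$. We specify it by its values for large $t$. On a finitely generated group, $d$ and $|\cdot|$ refer to a Cayley graph, and $w_n=g_1\cdots g_n$ is the random walk with step law $\mu$.

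### Previous results

Qing, Rafi and Tiozzo [QRT] constructed the $\kappa$-Morse boundary $\partial_\kappa X$ of a proper geodesic space. They proved that it is metrizable, using an abstract metrization criterion, and that quasi-isometries induce homeomorphisms of it. For finitely supported measures, they identified $\partial_\kappa G$ with the Poisson boundary for relatively hyperbolic groups, with $\kappa=\log$, and for mapping class groups. For the latter, $\kappa$ is a power of $\log$ in the 2020 preprint and is $\log$ in the published version. Later work goes in three directions.

*The construction.* Pallier and Qing [PQ] proved invariance under suitable sublinear bi-Lipschitz equivalences. The quasi-redirecting boundary [QR2] contains $\partial_\kappa X$, but it requires extra hypotheses on $X$ and need not be Hausdorff. Dydak and Rashed [DR] built a compact metrizable boundary and left open its relation to $\partial_\kappa X$.

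*Poisson boundaries.* The identification is known for rank-one CAT(0) groups and Teichmüller space [GQR], for hierarchically hyperbolic groups [NQ], and, under moment conditions, for groups with weakly contracting elements [Ch]. These results use a distance formula or contraction with bounded projections. In the Cayley graph of a general acylindrically hyperbolic group, only sublinear contraction is available; see [DY]. The Poisson boundary of such a group is known to be the boundary of an auxiliary hyperbolic space [MT, CFFT], but that space is not defined in terms of the quasi-isometry type of the group.

*Obstructions.* For $\kappa=1$, the boundary is known to be a null set for several classes of non-hyperbolic groups [CDG, HSZ].

### New results

**Theorem A.** *Every complete geodesic space $X$ is an open dense topological subspace of an explicit complete metric space $\overline X=X\sqcup\partial_*X$, with the following properties.*

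1. *A quasi-isometry $\Phi:X\to X'$ induces a bi-Lipschitz homeomorphism $\partial\Phi:\partial_*X\to\partial_*X'$. If $x_n\in X$ tends to $\xi\in\partial_*X$, then $\Phi x_n\to\partial\Phi(\xi)$.*
2. *If $X$ is proper, then $\overline X$ is Polish. For every $\kappa$, the identity of $X$ extends to a topological embedding $X\cup\partial_\kappa X\to\overline X$.*

So one metric serves for all $\kappa$. In particular it metrizes $\bigcup_\kappa\partial_\kappa X$, whose metrizability is asserted without proof in the preprint of [QRT].

A measure is *non-elementary* for an action on a hyperbolic space if the semigroup generated by its support contains two loxodromics with disjoint fixed sets. Call $\kappa$ *regular* if, for some $a>0$ and all large $t$, the ratio $\kappa(t)/\log t$ is nondecreasing and $\kappa(t)\le t^{1-a}$.

**Theorem B.** *Let a finitely generated group $G$ act acylindrically on a geodesic hyperbolic space. Let $\mu$ be non-elementary with finite first moment. Then there is $\kappa$ such that:*

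1. *almost surely there is a $\kappa$-Morse geodesic ray $\gamma$ with $d(w_n,\gamma)=O(\kappa(n))$, and $w_n\to[\gamma]\in\partial_\kappa G$;*
2. *$\partial_\kappa G$ with the hitting measure is the Poisson boundary of $(G,\mu)$.*

*One may take any regular $\kappa$ such that*
$$\sum_n\mu\{g:|g|>C\kappa(n)\}<\infty\quad\text{for some }C.\tag{T}$$

Thus one may take $\kappa=\log t$ if $\mu$ has an exponential moment, and $\kappa=t^{1/p}$ if it has a $p$-th moment with $p>1$. The theorem covers all finitely generated acylindrically hyperbolic groups [Os], such as $\mathrm{Out}(F_n)$ for $n\ge2$. For exponential tails, the logarithmic tracking rate is essentially due to Mathieu and Sisto [MS]. What is new there is the Morse property and the identification.

**Theorem C.** *Let $G$ be any finitely generated group that is not virtually cyclic, and let $\operatorname{supp}\mu$ generate $G$. Suppose that $\partial_\kappa G$ carries a $\mu$-stationary Borel probability measure $\nu$. Then $w_n$ converges almost surely to a point of $\partial_\kappa G$ with law $\nu$. In particular, $\nu$ is unique.*

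*Moreover, $(\partial_\kappa G,\nu)$ is the Poisson boundary if*
$$\mu\text{ has finite entropy and }\sum_g\mu(g)\big(\kappa(|g|)+\log(1+|g|)\big)<\infty.\tag{M}$$

Finite first moment implies (M). The general criterion of [QRT] assumes finite first moment, non-amenability and sublinear tracking of $\kappa$-Morse rays. Theorem C replaces the last two hypotheses by a condition that is plainly necessary.

The next theorem shows that Theorem B is sharp.

**Theorem D.** *Let $\operatorname{supp}\mu$ generate the finitely generated group $G$ as a semigroup. Suppose that $\partial_\kappa G$ carries a $\mu$-stationary probability measure.*

1. *If $G$ is not hyperbolic and $\mu$ has finite first moment, then $\limsup\kappa(t)/\log t>0$.*
2. *Suppose $G$ contains an undistorted subgroup $A\cong\mathbb Z^2$ with $\operatorname{supp}\mu\setminus A$ finite. Then $\mu$ has finite first moment, (T) holds, and $\liminf\kappa(t)/\log t>0$.*

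So the first moment hypothesis cannot be dropped from Theorem B, even for $\mathbb Z^2*\mathbb Z$. For relatively hyperbolic groups, the larger boundary removes this obstruction.

**Theorem E.** *Let $G$ be a finitely generated non-elementary relatively hyperbolic group. Let $\mu$ have finite entropy, and let its support generate $G$ as a semigroup. Then $w_n$ converges almost surely to a point of $\partial_*G$, and $\partial_*G$ with the hitting measure is the Poisson boundary.*

## 2. Preliminaries

Let $X$ be geodesic with base point $o$, and put $|x|=d(o,x)$. For $q\ge1$, a *$q$-path* is a continuous map $\beta$ from a compact interval or closed half-line to $X$ with
$$|s-t|/q-q\le d(\beta(s),\beta(t))\le q|s-t|+q.$$
If $\beta$ starts at $o$, let $\beta_r$ be its first point of norm $r$, and let $\beta|_r$ be the initial segment ending there.

We use the nearest-point surgery of [CM, QR1].

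**Lemma 1.** *Let $\beta$ be a $q$-path. Subpaths may be traversed in either direction.*

(a) *Let $y\in\beta$ be nearest to $z\in X$. A subpath of $\beta$ ending at $y$, followed by $[y,z]$, is a $3q$-path.*

(b) *Let $\beta$ be compact, let $\gamma$ be a geodesic ray, and let $T$ be large. Let $y\in\beta$ and $z\in\gamma[T,\infty)$ realize the distance between these sets. A subpath of $\beta$ ending at $y$, followed by $[y,z]$ and the tail of $\gamma$ from $z$, is a $5q$-path.*

*Proof.* Only the lower bounds need proof.

(a) Let $u\in[y,z]$ and $v\in\beta$. Then $d(u,y)\le d(u,v)$, so $d(y,v)\le2d(u,v)$. The parameters of $u$ and $v$ therefore differ by at most $(2q+1)d(u,v)+q^2$.

(b) By (a), we need only consider $u\in\beta$ and $v$ on the tail. For large $T$, the distance $d(y,z)$ exceeds both the diameter and the parameter length of $\beta$. Since $d(y,z)\le d(u,v)$, we get $d(z,v)\le3d(u,v)$. The parameters then differ by at most $5d(u,v)$. ∎

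For a $q$-path $\beta$ starting at $o$, put $\operatorname{reach}(\beta,z)=|z|-d(z,\beta)$. Part (a) gives:

> **(S)** There is a $3q$-path from $o$ to $z$ consisting of an initial segment of $\beta$, followed by a geodesic whose points all have norm at least $\operatorname{reach}(\beta,z)$.

### The sublinearly Morse boundary

Let $X$ be proper, and let $\gamma$ be a geodesic ray from $o$. Put $N_\kappa(\gamma,m)=\{x:d(x,\gamma)\le m\kappa(|x|)\}$. We often use the inequality $d(x,\gamma(|x|))\le2d(x,\gamma)$ and the subadditivity of $\kappa$.

Following [QRT], $\gamma$ is *$\kappa$-Morse* if there is a proper function $m_\gamma(q,Q)$ with this property. For each sublinear $\kappa'$ and each $r$ there is $R$ such that every continuous $(q,Q)$-quasi-geodesic $\beta$ from $o$ with $m_\gamma(q,Q)\le r/(2\kappa(r))$ satisfies
$$d(\beta_R,\gamma)\le\kappa'(R)\ \Longrightarrow\ \beta|_r\subset N_\kappa(\gamma,m_\gamma(q,Q)).$$
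As in [QRT, §4], this is applied to segments as well as rays.

Quasi-geodesic rays $\alpha,\beta$ from $o$ are *equivalent* if $d(\alpha_r,\beta_r)=o(r)$. The set $\partial_\kappa X$ consists of the classes of $\kappa$-Morse rays. We use these facts from [QRT, §§3–4].

- Each class contains a geodesic ray. A $(q,Q)$-quasi-geodesic ray equivalent to a $\kappa$-Morse ray $\gamma$ is $\kappa$-Morse and lies in $N_\kappa(\gamma,m_\gamma(q,Q))$.
- The space $X\cup\partial_\kappa X$ is metrizable, and $\partial_\kappa X$ is a quasi-isometry invariant.
- A neighbourhood base at $[\gamma]$ is given by sets $\mathcal U(\gamma,r)$. A class, or a point of norm at least $r$, belongs to $\mathcal U(\gamma,r)$ if every $(q,Q)$-quasi-geodesic $\beta$ from $o$ to it with $m_\gamma(q,Q)\le r/(2\kappa(r))$ has $\beta|_r\subset N_\kappa(\gamma,m_\gamma(q,Q))$.

For any geodesic ray $\gamma$ from $o$, let $M_q(\gamma)\in[0,\infty]$ be the least $m$ such that $\beta|_t\subset N_\kappa(\gamma,m)$ for all $t\in\mathbb N$ and all $q$-paths $\beta$ from $o$ to $\gamma(t)$.

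**Lemma 2.** (a) *Let $\beta$ be a $q$-path from $o$. Suppose that $r\le\operatorname{reach}(\beta,\gamma(t))$ for some $t\in\mathbb N$, or that $r\le|x|-2d(x,\gamma)$ for some $x\in\beta$. Then $\beta|_r\subset N_\kappa(\gamma,M_{3q}(\gamma))$.*

(b) *The ray $\gamma$ is $\kappa$-Morse if and only if $M_q(\gamma)<\infty$ for all $q$.*

*Proof.* (a) The first case is (S). In the second, let $\gamma(s)$ be nearest to $x$, and take an integer $t\ge s$. Then $\operatorname{reach}(\beta,\gamma(t))\ge s-d(x,\gamma)\ge|x|-2d(x,\gamma)$.

(b) If all $M_q(\gamma)$ are finite, put $m_\gamma(q,Q)=M_{3\max(q,Q)}(\gamma)+q+Q$. Choose $R$ with $R-2\kappa'(R)\ge r$, and apply (a).

Conversely, let $\beta$ be a $q$-path from $o$ to $\gamma(t)$, and apply Lemma 1(b). We have $T-|y|\le d(y,z)\le T-t$, so $|y|\ge t$. Thus $\beta|_t$ is an initial segment of a $5q$-path equivalent to $\gamma$. Hence $M_q(\gamma)\le m_\gamma(5q,5q)$. ∎

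## 3. Proof of Theorem A

The idea is to replace the Gromov product by a count of common bottlenecks.

For $k\ge1$, a *$k$-system* for $x\in X$ is a list of points $p_1,\dots,p_k$ such that:

- $|p_1|\ge3^k$ and $|p_{i+1}|\ge3^k|p_i|$;
- every $3^k$-path from $o$ to $x$ meets each closed ball $B(p_i,3^{-k}|p_i|)$.

These balls have radius at least $1$. Deleting the last point leaves a $(k-1)$-system.

Let $\langle x,y\rangle$ be the largest $k$ for which $x$ and $y$ have a common $k$-system, or $0$ if there is none. Considering $[o,x]$ shows that
$$\langle x,y\rangle\le\langle x,x\rangle\le\log_3(|x|+1).$$

Suppose $(p_i)$ is a $k$-system for $y$, with $k\ge2$, and a path $\beta$ from $o$ meets its last ball. The geodesic $[o,y]$ meets that ball too, so
$$\operatorname{reach}(\beta,y)\ge(1-3\cdot3^{-k})|p_k|\ge\tfrac23|p_k|.\tag{1}$$

**Lemma 3.** (a) $\langle x,z\rangle\ge\min\{\langle x,y\rangle,\langle y,z\rangle\}-1$.

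(b) *If $d(x,x')\le1$, then $\langle x',y\rangle\ge\langle x,y\rangle-1$.*

(c) *For a quasi-isometry $\Phi:X\to X'$ and any base points, $|\langle\Phi x,\Phi y\rangle-\langle x,y\rangle|$ is bounded.*

*Proof.* (a) Let $k$ be the minimum; we may assume $k\ge2$. Take common $k$-systems $(p_i)$ for $x,y$ and $(p_i')$ for $y,z$. By symmetry, assume $|p_k|\le|p_k'|$.

Let $\beta$ be a $3^{k-1}$-path from $o$ to $z$. By (1), $\operatorname{reach}(\beta,y)\ge\frac23|p_k'|\ge6|p_{k-1}|$. The $3^k$-path to $y$ given by (S) meets each ball $B(p_i,3^{-k}|p_i|)$. For $i<k$, its final geodesic misses this ball, so $\beta$ meets it. Hence $p_1,\dots,p_{k-1}$ is a common $(k-1)$-system for $x$ and $z$.

(b) A $3^{k-1}$-path to $x'$, followed by $[x',x]$, is a $3^k$-path. So the original path comes within $1$ of each ball of a $k$-system for $x$. It therefore meets the balls of three times the radius.

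(c) Let $\Psi$ be a quasi-inverse. Constants $C$ below depend only on $\Phi,\Psi$ and the base points. Let $(p_i)$ be a $k$-system for $x$, with $k$ large, and let $\beta$ be a $q$-path from $o'$ to $\Phi x$.

Divide $\beta$ into pieces of diameter at most $1$. Join the $\Psi$-images of the division points by geodesics, replacing the first and last points by $o$ and $x$. This gives a $Cq$-path that is pointwise within $C$ of $\Psi\beta$. If $Cq\le3^k$, it follows that $\beta$ meets each ball $B(\Phi p_i,C3^{-k}|p_i|)$.

Also $|p_i|/C\le|\Phi p_i|\le C|p_i|$. So for a constant integer $c$, the points $\Phi p_1,\dots,\Phi p_{k-c}$ form a $(k-c)$-system for $\Phi x$. Thus $\langle\Phi x,\Phi y\rangle\ge\langle x,y\rangle-c$. For the reverse inequality, apply this to $\Psi$ and use (b) a bounded number of times. ∎

### The metric

Put
$$f(x,y)=\min\{1,d(x,y)\}\,2^{-\langle x,y\rangle}.$$
Then $f(x,z)\le4\max\{f(x,y),f(y,z)\}$. To see this, assume $d(x,y)\le d(y,z)$. If $d(x,y)\ge1$, use Lemma 3(a). Otherwise Lemma 3(b) gives $f(x,z)\le4f(y,z)$.

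Thus $\sqrt f$ satisfies the same inequality with constant $2$. By Frink's chain lemma [Fr],
$$\hat d(x,y)=\inf\Big\{\sum_i\sqrt{f(x_{i-1},x_i)}:\ x_0=x,\ x_n=y\Big\}$$
is a metric with $\frac14\sqrt f\le\hat d\le\sqrt f$. Define $\overline X$ to be the completion of $(X,\hat d)$, and put $\partial_*X=\overline X\setminus X$.

We have
$$2^{-\langle x,x\rangle}\min\{1,d(x,y)\}\le f(x,y)\le d(x,y).\tag{2}$$
So $\hat d$ induces the original topology on $X$.

We claim that *a sequence in $X$ converges to a point of $\partial_*X$ if and only if $\langle x_m,x_n\rangle\to\infty$.*

If the products tend to infinity, the sequence is $\hat d$-Cauchy and $|x_n|\to\infty$. Conversely, suppose it is $\hat d$-Cauchy with no limit in $X$. By (2), a subsequence with $\langle x_n,x_n\rangle$ bounded would be $d$-Cauchy and would converge in $X$. So $\langle x_n,x_n\rangle\to\infty$. Now use Lemma 3(b) for pairs with $d(x_m,x_n)\le1$, and the definition of $f$ for the other pairs. This proves the claim.

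By interleaving, two such sequences have the same limit exactly when $\langle x_m,y_n\rangle\to\infty$. By (2), each $x\in X$ has positive distance from $\partial_*X$, so $X$ is open.

Lemma 3(b,c) now shows that $\Phi$ induces a bijection of boundaries, with inverse induced by $\Psi$. Suppose $x_n\to\xi$ and $y_n\to\eta$, where $\xi\ne\eta$ are boundary points. Lemma 3(b) forces $d(x_n,y_n)>1$ eventually. So for large $n$, $\hat d(\xi,\eta)$ is within a universal factor of $2^{-\langle x_n,y_n\rangle/2}$. By Lemma 3(c), $\partial\Phi$ is bi-Lipschitz. This proves part 1.

### The embedding

Let $X$ be proper. Then it is separable, so $\overline X$ is Polish.

**Lemma 4.** *Let $\gamma$ be a $\kappa$-Morse geodesic ray, and let $x_n\in X$. The following are equivalent.*

(i) *$x_n\to[\gamma]$ in $X\cup\partial_\kappa X$.*

(ii) *$|x_n|\to\infty$, and for each $q$ there is $m$ with this property: for each $r$ and all large $n$, every $q$-path $\beta$ from $o$ to $x_n$ has $\beta|_r\subset N_\kappa(\gamma,m)$.*

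(iii) *$\langle x_n,\gamma(t)\rangle\to\infty$ as $n,t\to\infty$ in $\mathbb N$.*

*These conditions hold if $|x_n|\to\infty$ and $d(x_n,\gamma)=o(|x_n|)$.*

*Proof.* For (i)⇒(ii), take $m=m_\gamma(q,q)$.

For (ii)⇒(i), fix $r$. The constants of the quasi-geodesics tested in $\mathcal U(\gamma,r)$ are bounded by some $q$, because $m_\gamma$ is proper. Take $m$ from (ii). Take $R$ from the definition of $\kappa$-Morse, with $\kappa'=m\kappa$. Applying (ii) at radius $R$ gives $x_n\in\mathcal U(\gamma,r)$ for large $n$.

For (ii)⇒(iii), fix $k$, put $q=3^k$, and take $m\ge M_q(\gamma)$ as in (ii). Choose $r_1\ge3^k$ so that $2m\kappa(r)\le3^{-k}r$ for all $r\ge r_1$. Put $r_{i+1}=3^kr_i$. Then $\gamma(r_1),\dots,\gamma(r_k)$ is a common $k$-system for $x_n$ and $\gamma(t)$ when $n,t$ are large.

The implication (iii)⇒(ii) follows from (1) and Lemma 2(a), with $m=M_{3q}(\gamma)$. The last assertion also follows from Lemma 2(a), which gives (ii). ∎

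In particular $\gamma(n)$ converges in both spaces. Define $\iota[\gamma]$ to be its limit in $\overline X$, and let $\iota$ be the identity on $X$. By Lemma 4, $\iota$ is well defined, and a sequence in $X$ tends to $z\in X\cup\partial_\kappa X$ exactly when it tends to $\iota z$. So $\iota$ is injective.

Fix a metric on $X\cup\partial_\kappa X$. Given any sequence $z_n$ in this space, choose $x_n\in X$ within $1/n$ of $z_n$ and also within $1/n$ of $\iota z_n$. It follows that $z_n\to z$ exactly when $\iota z_n\to\iota z$. This proves Theorem A. ∎

The last assertion of Lemma 4 also shows that $\partial\Phi$ restricts to the map $[\gamma]\mapsto[\Phi\gamma]$ of [QRT]. In particular, isometries act by homeomorphisms on $X\cup\partial_\kappa X$.

## 4. Measurability and maximality

From now on $X$ is a Cayley graph of $G$, and $o$ is the identity. Let $\mathcal R$ be the compact space of geodesic rays from $o$, viewed as infinite words. Each $M_q$ is lower semicontinuous on $\mathcal R$. So the set $\mathcal R_\kappa$ of $\kappa$-Morse rays is Borel.

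The map $\pi:\mathcal R_\kappa\to\partial_\kappa G$ given by $\pi(\gamma)=[\gamma]$ is Borel, being the pointwise limit of the continuous maps $\gamma\mapsto\gamma(n)$.

**Lemma 5.** *The fibres of $\pi$ are compact, and $\pi$ has a Borel section $\xi\mapsto\gamma_\xi$. The space $\partial_\kappa G$ is standard Borel.*

*Proof.* Suppose $\gamma_n\to\gamma'$ in $\mathcal R$ and $\pi(\gamma_n)\to[\gamma]$. The definition of $\mathcal U(\gamma,r)$ gives $\gamma'\subset N_\kappa(\gamma,m_\gamma(1,0))$. Hence $\gamma'$ is equivalent to $\gamma$.

So the fibres are compact, and the set of $\xi$ whose fibre meets a given cylinder is closed. The lexicographically first ray $\gamma_\xi$ of the fibre is therefore a Borel function of $\xi$. This section identifies $\partial_\kappa G$ with the Borel set $\{\gamma\in\mathcal R_\kappa:\gamma_{\pi(\gamma)}=\gamma\}$. ∎

Suppose $w_n\to\zeta\in\partial_\kappa G$ almost surely, and let $\nu$ be the law of $\zeta$. Then $w_n^{-1}\zeta$ is the limit of the shifted walk. It has law $\nu$ and is independent of $w_n$. So $(\partial_\kappa G,\nu)$ is a $\mu$-boundary.

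We use Kaimanovich's entropy criterion [Ka, §4] in the following form; see also [LP, §2]. Let $\mu$ have finite entropy. Suppose that for each $\varepsilon>0$ there are sets $A_n(\xi)\subset G$, depending measurably on $\xi$, with
$$|A_n(\xi)|\le e^{\varepsilon n}\text{ for large }n,\qquad\limsup_n\mathbb P(w_n\in A_n(\zeta))>0.$$
Then the $\mu$-boundary is the Poisson boundary.

**Lemma 6.** *In this situation, assume (M). If $\limsup_n\mathbb P(w_n\in N_\kappa(\gamma_\zeta,M))>0$ for some $M$, then $(\partial_\kappa G,\nu)$ is the Poisson boundary.*

*Proof.* The function $\phi(t)=\kappa(t)+\log(1+t)$ is nondecreasing, subadditive and sublinear. For each $L$,
$$\phi(|w_n|)\le\phi(Ln)+\sum_{i\le n}\phi(|g_i|)\mathbf 1_{|g_i|>L}.$$
The strong law, followed by $L\to\infty$, gives $\phi(|w_n|)=o(n)$ almost surely.

Put $A_n(\xi)=\{g\in G\cap N_\kappa(\gamma_\xi,M):\phi(|g|)\le\varepsilon n\}$. Each element is within $2M\varepsilon n$ of one of the first $e^{\varepsilon n}$ vertices of $\gamma_\xi$. So $|A_n(\xi)|\le e^{C\varepsilon n}$, with $C$ independent of $\varepsilon$. The criterion applies. ∎

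## 5. Proof of Theorem B

Let $Y$ be the hyperbolic space, fix $y_0\in Y$, and put $\rho(g,h)=d_Y(gy_0,hy_0)$. Rescale $Y$ so that $\rho\le d$. We use only this consequence of acylindricity: for each $\varepsilon$ there is $R$ such that, whenever $d_Y(z,z')\ge R$, only finitely many elements move both $z$ and $z'$ by at most $\varepsilon$.

A *chain* is a sequence in $G$ whose consecutive terms are at distance at most $1$. Its *length* is its number of steps.

The next lemma is a variant of the superlinear divergence estimates of Sisto [Si] and Mathieu–Sisto [MS]. It is important that $K$ does not depend on $b$.

**Lemma 7.** *For each $\lambda$ there is $K$ such that for each $b$ there is $D_0$ with the following property. Let $P$ be a chain from $x$ to $y$, and $P'$ a chain from $x'$ to $y'$, with $d(x,x'),d(y,y')\le b$. Suppose that $D=\rho(x,y)\ge D_0$ and that the two lengths sum to at most $\lambda D$. Then $d(P,P')\le K$.*

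*Proof.* Let $\sigma:[0,D]\to Y$ be a geodesic from $xy_0$ to $yy_0$. Let $\sigma(h(g))$ be a point of $\sigma$ nearest to $gy_0$. By hyperbolicity there is $c=c(Y)$ such that:

- $|h(g)-h(g')|\le\rho(g,g')+c$;
- if $h(g)+c\le r\le h(g')-c$, then every geodesic $[gy_0,g'y_0]$ passes within $c$ of $\sigma(r)$.

Take $R$ for $\varepsilon=4c+4$, and put $\ell=R+4c+2$. Consider the levels $r_k=b+c+1+k\ell$ for $0\le k\le J$, where $J$ is maximal with $r_J\le D-b-c$. If $D_0$ is large, then $J\ge D/(2\ell)$.

Both chains start with $h<r_0$ and end with $h\ge r_J$. In each chain, define the $k$-th crossing, for $k<J$, as follows. It starts just before the first vertex with $h\ge r_k$, and ends at the first vertex with $h\ge r_{k+1}$.

The crossings of the two chains have total length at most $\lambda D+2J$. So for some $k$, both $k$-th crossings have length at most $n_0=2\lambda\ell+2$. Let $g\in P$ and $g'\in P'$ be their initial vertices.

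For each $u\in G$ with $|u|\le n_0$, fix a geodesic $[y_0,uy_0]$ and a finite $1$-dense subset of it. The union $Z$ of these subsets is finite and depends only on $\lambda$.

There are $z_1,z_1'\in Z$ with $gz_1,g'z_1'$ within $c+1$ of $\sigma(r_k+c)$. Similarly there are $z_2,z_2'\in Z$ with $gz_2,g'z_2'$ within $c+1$ of $\sigma(r_{k+1}-c)$. Hence
$$d_Y(z_1',z_2')\ge R,\qquad d_Y(z_i,g^{-1}g'z_i')\le2c+2\quad(i=1,2).$$
For a fixed quadruple in $Z$, any two possible values $a,a'$ of $g^{-1}g'$ are such that $a^{-1}a'$ moves $z_1'$ and $z_2'$ by at most $4c+4$. So $g^{-1}g'$ lies in a finite set depending only on $\lambda$. Let $K$ bound the word length on that set. ∎

**Proposition 8.** *Let $W(0)=o,W(1),\dots$ be a chain. Suppose there are $\Lambda,C_0>0$ with*
$$t-s\le\Lambda\rho(W(s),W(t))+C_0\kappa(t)\qquad(0\le s\le t).\tag{3}$$
*Then there is a $\kappa$-Morse geodesic ray $\gamma$ with $d(W(t),\gamma)=O(\kappa(t))$.*

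*Proof.* Taking $s=0$ in (3) gives
$$t=O(|W(t)|+1).\tag{4}$$

*Claim.* For each $q$ there is $C$ such that, for every $T$ and every $q$-path $\beta$ from $o$ to $W(T)$,
$$d(u,W)\le C\kappa(|u|)\quad(u\in\beta),\qquad d(W(t),\beta)\le C\kappa(t)\quad(t\le T).$$

Constants in the proof of the claim do not depend on $T$ or $\beta$. By the usual taming of quasi-geodesics [BH, III.H.1.11], we may replace $\beta$ by a chain $v_0,\dots,v_N$ with the same endpoints. It is at Hausdorff distance at most $q'=q'(q)$ from $\beta$, and satisfies $|j-i|\le q'(d(v_i,v_j)+1)$.

Take $K$ from Lemma 7 for $\lambda=2\Lambda(2q'+1)$. Call $i$ a *contact* if $d(v_i,W(t_i))\le K$ for some $t_i$, and fix such a $t_i$. We take $t_0=0$ and $t_N=T$.

Let $i<j$ be consecutive contacts, and put $s=\min(t_i,t_j)$ and $t=\max(t_i,t_j)$. Then
$$j-i\le q'(t-s+2K+1).\tag{5}$$
Suppose $t-s\ge C'\kappa(t)$, where $C'$ is a sufficiently large constant. By (3),
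$$D:=\rho(W(s),W(t))\ge(t-s)/(2\Lambda).$$
In particular $D$ is large, and $j-i\ge D-2K\ge2$. By (5), $j-i\le2q'(t-s)$.

Apply Lemma 7, with $b=K+1$, to the chains $W(s),\dots,W(t)$ and $v_{i+1},\dots,v_{j-1}$, reversing the second if necessary. It gives a contact strictly between $i$ and $j$, a contradiction.

So $t-s<C'\kappa(t)$. By sublinearity, $t=O(s+1)$, and hence $t-s=O(\kappa(s))$. By (5), all of $v_i,\dots,v_j$ and $W(s),\dots,W(t)$ lie within $O(\kappa(s))$ of $W(s)$.

By (4) and sublinearity, $s=O(|v_l|+1)$ for $i\le l\le j$. This gives the first inequality of the claim. The intervals $[s,t]$ cover $[0,T]$, which gives the second.

Now let $\gamma$ be a limit of geodesics $[o,W(T_j)]$ with $T_j\to\infty$. The claim with $q=1$ gives $d(W(t),\gamma)=O(\kappa(t))$.

Let $\beta$ be a $q$-path from $o$ to $\gamma(t)$. For large $j$, $\operatorname{reach}(\beta,W(T_j))\ge t$. By (S), $\beta|_t$ is an initial segment of a $3q$-path to $W(T_j)$. So each $u\in\beta|_t$ is within $O(\kappa(|u|))$ of some $W(s)$. By (4), $s=O(|u|+1)$. Therefore $d(u,\gamma)=O(\kappa(|u|))$, uniformly in $t$ and $\beta$. Thus $M_q(\gamma)<\infty$, and Lemma 2(b) applies. ∎

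Put $S_n=|g_1|+\dots+|g_n|$. In almost sure statements, implied constants may depend on the sample path.

**Lemma 9.** *If $\mu$ has finite first moment, there are $L$ and $\kappa$, with $\log t=O(\kappa(t))$, such that almost surely*
$$S_j-S_i\le L(j-i)+O(\kappa(j))\qquad(0\le i\le j).\tag{6}$$
*One may take any regular $\kappa$ satisfying (T).*

*Proof.* Let $L=\mathbb E|g_1|$ and $\Delta_j=\max_{l\le j}|S_l-Ll|$. By the strong law, we can choose $n_k$ with
$$\mathbb P(\Delta_j>j/k\text{ for some }j\ge n_k)\le2^{-k}.$$
Almost surely, for all large $k$ we have $\Delta_j\le(j+n_k)/k$ for every $j$. For the remaining $k$, this holds up to a random factor. So (6) holds with
$$\kappa(t)=\log(e+t)+\inf_k\frac{t+n_k}{k},$$
which is concave, nondecreasing and sublinear.

Now let $\kappa$ be regular on $[t_0,\infty)$ with exponent $a$, where $t_0\ge3$, and assume (T) with constant $C$. Let $N_l$ be the least integer at least $t_0$ with $|g_l|\le C\kappa(N_l)$. By (T), $\mathbb EN_1<\infty$. Put $L=C\,\mathbb EN_1$.

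Fix $j\ge t_0$, and set
$$\theta=\frac{a\log j}{C\kappa(j)},\qquad Z_l=|g_l|\mathbf 1_{N_l\le j}.$$
Regularity gives $\theta Z_l\le a\log N_l$ and $Z_l\le CN_l^{1-a}$. Hence $Z_le^{\theta Z_l}\le CN_l$, and
$$\mathbb Ee^{\theta Z_l}\le1+\theta\,\mathbb E(Z_le^{\theta Z_l})\le e^{\theta L}.$$
For each $i<j$, Markov's inequality now gives
$$\mathbb P\Big(\sum_{l=i+1}^jZ_l>L(j-i)+\frac{3C}{a}\kappa(j)\Big)\le j^{-3}.$$
These probabilities are summable over all pairs $i<j$. Also $\mathbb EN_1<\infty$ implies that almost surely $\max_{l\le j}N_l\le j$ for large $j$. So Borel–Cantelli gives (6). ∎

*Proof of Theorem B.* Take $\kappa$ as in Lemma 9. Gouëzel [Go, Theorem 1.1] proves that for every non-elementary $\mu$ there is $c>0$ with $\mathbb P(\rho(o,w_n)\le cn)\le e^{-cn}$. Apply this to $w_i^{-1}w_j$ for all pairs with $j-i\ge(3/c)\log j$. Borel–Cantelli gives, almost surely,
$$\rho(w_i,w_j)\ge c(j-i)-O(\kappa(j))\qquad(0\le i\le j).\tag{7}$$
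In particular $j=O(|w_j|+1)$.

Join consecutive points of the walk by geodesics. This gives a chain $W$ with $W(S_j)=w_j$. Given $s\le t$, let $i$ and $j$ be the largest indices with $S_i\le s$ and $S_j\le t$. Then $j=O(t+1)$, and by (6) both $s-S_i$ and $t-S_j$ are $O(\kappa(t))$. So (6) and (7) imply (3), with $\Lambda=L/c$.

Proposition 8 gives a $\kappa$-Morse ray $\gamma$ with
$$d(w_n,\gamma)=O(\kappa(S_n))=O(\kappa(n))=O(\kappa(|w_n|)).$$
By Lemma 4, $w_n\to\zeta=[\gamma]$.

The ray $\gamma$ lies in some $N_\kappa(\gamma_\zeta,m)$, so the same estimate holds for $\gamma_\zeta$. Hence for large $M$, the whole sample path lies in $N_\kappa(\gamma_\zeta,M)$ with positive probability. Lemma 6 completes the proof. ∎

## 6. Proof of Theorem C

Put
$$E(q,M)=\{\xi\in\partial_\kappa G:M_{15q}(\gamma_\xi)\le M\}.$$
For fixed $q$, these Borel sets increase to $\partial_\kappa G$. If $\xi\in E(q,M)$, Lemma 2(a) shows that every $5q$-path from $o$ in the class $\xi$ lies in $N_\kappa(\gamma_\xi,M)$.

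Suppose $x\in G$ and both $\xi$ and $x^{-1}\xi$ lie in $E(q,M)$. Let $\beta$ be a $q$-path from $o$ to $x$. Apply Lemma 1(b) to $\beta$ and $\gamma_\xi$, starting from each end of $\beta$. It gives a point $y\in\beta$ with
$$\beta[o,y]\subset N_\kappa(\gamma_\xi,M),\qquad x^{-1}\beta[y,x]\subset N_\kappa(\gamma_{x^{-1}\xi},M).\tag{8}$$

**Lemma 10.** *If $G$ is not virtually cyclic, it has no finite orbit in $\partial_\kappa G$.*

*Proof.* Suppose a finite-index subgroup $H$ fixes $\xi$. Put $\gamma=\gamma_\xi$, and choose $M$ with $\xi\in E(1,M)$. Let $v(R)$ be the number of elements of norm at most $R$.

Fix an integer $k$, and let $r$ be a large integer. For $x\in H$ with $|x|\le kr$, apply (8) to $[o,x]$. Round $|y|$ and $d(x,y)$ down to multiples of $r$. We obtain $0\le i,j\le k$ with
$$d(\gamma(ir),x\gamma(jr))\le2r+4M\kappa(kr)\le3r.$$
There are at most $(k+1)^2v(3r)$ such elements $x$. Since $H$ has finite index,
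$$v(kr)\le C(k+1)^2v(3r)$$
for all large $r$, with $C$ independent of $k$.

Take $k=3l$, where $C(3l+1)^2\le l^{5/2}$. Iteration gives $v(R)=O(R^{5/2})$. By Gromov's polynomial growth theorem [Gr] and the Bass–Guivarc'h formula, $G$ is virtually $\mathbb Z^d$ with $d\le2$. So $G$ is quasi-isometric to the Euclidean plane. The plane has no $\kappa$-Morse rays, a contradiction. ∎

It follows that $\nu$ has no atoms, since the atoms of maximal mass of a stationary measure form a finite invariant set.

**Lemma 11.** *Given $E=E(q,M)$ and $\varepsilon>0$, there is $M'$ such that for every $x\in G$ and every $q$-path $\beta$ from $o$ to $x$,*
$$x\nu\{\xi:\beta\not\subset N_\kappa(\gamma_\xi,M')\}\le\varepsilon+\nu(E^c)+x\nu(E^c).$$

*Proof.* The sets
$$\Delta_r=\{(\eta,\eta'):d(\gamma_\eta(s),\gamma_{\eta'}(s))\le4M\kappa(s)\text{ for all }s\le r\}$$
decrease to the diagonal. Since $\nu$ has no atoms, we can fix $r$ with $(\nu\times\nu)(\Delta_r)\le\varepsilon^2$.

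Let $\alpha$ be $x^{-1}\beta$ traversed backwards. Put $A=\{\eta:\alpha|_r\subset N_\kappa(\gamma_\eta,M)\}$, or $A=\emptyset$ if $\alpha$ never reaches norm $r$. Then $A\times A\subset\Delta_r$, so $\nu(A)\le\varepsilon$.

Suppose $\xi\in E$ and $x^{-1}\xi\in E\setminus A$. In (8), the subpath $\beta[y,x]$ must then stay in $B(x,r)$. So all of $\beta$ lies within $2r$ of $N_\kappa(\gamma_\xi,M)$. Take $M'=2r+M+M\kappa(2r)$. ∎

*Proof of Theorem C.* We use Furstenberg's martingale. Let $\lambda_n$ be the image of $w_n\nu$ under $\xi\mapsto\gamma_\xi$. This is a martingale of probability measures on the compact space $\mathcal R$. It converges weakly almost surely to a random measure $\lambda$, and $\mathbb E\lambda=\lambda_0$.

*Step 1: estimates at all times.* For $E=E(q,M)$, Doob's inequality gives
$$\mathbb P\big(\sup_nw_n\nu(E^c)>\varepsilon\big)\le\nu(E^c)/\varepsilon.$$
The right side tends to $0$ as $M\to\infty$. By Lemma 11, almost every sample path therefore has the following property. For all $q$ and $\varepsilon>0$ there is $M'$ such that
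$$w_n\nu\{\xi:\beta\subset N_\kappa(\gamma_\xi,M')\}\ge1-3\varepsilon\tag{9}$$
for every $n$ and every $q$-path $\beta$ from $o$ to $w_n$.

Take $\varepsilon<1/6$. Then any two such paths lie in a common set $N_\kappa(\gamma_\xi,M')$. Hence there is $C_q$, independent of $n$, such that
$$d(u,v)\le|v|-|u|+C_q\kappa(|v|)\tag{10}$$
whenever $|u|\le|v|$ and each of $u,v$ lies on some $q$-path from $o$ to $w_n$.

*Step 2: limits along subsequences.* Choose geodesics $\sigma_n=[o,w_n]$. The support of $\mu$ generates an infinite semigroup, and almost surely every finite word in the support occurs among the increments. So the walk is unbounded.

Take any subsequence with $|w_{n_j}|\to\infty$ and $\sigma_{n_j}\to\gamma\in\mathcal R$. Let $\beta$ be a $q$-path from $o$ to $\gamma(t)$. By (S), $\beta|_t$ extends to a $3q$-path to $w_{n_j}$ for large $j$. So (10) gives $M_q(\gamma)\le C_{3q}$, and $\gamma$ is $\kappa$-Morse. Inequality (10) also verifies Lemma 4(ii), so $w_{n_j}\to[\gamma]$.

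Take $M'$ from (9) with $q=1$, and put
$$F_t=\{\gamma'\in\mathcal R:\gamma[0,t]\subset N_\kappa(\gamma',M')\}.$$
This set is closed, and $\lambda_{n_j}(F_t)\ge1-3\varepsilon$ for large $j$. Hence $\lambda(\bigcap_tF_t)\ge1-3\varepsilon$. Every ray in this intersection is equivalent to $\gamma$. Since $\varepsilon$ is arbitrary,
$$\lambda(\pi^{-1}[\gamma])=1.\tag{11}$$

*Step 3: convergence.* By (11), $\zeta=[\gamma]$ does not depend on the subsequence. The walk cannot visit an element $g$ infinitely often. Otherwise $\lambda$ would be the image of $g\nu$, and (11) would give an atom of $g\nu$. Hence $|w_n|\to\infty$, and Step 2 shows that $w_n\to\zeta$.

For every Borel set $A\subset\partial_\kappa G$, (11) gives
$$\mathbb P(\zeta\in A)=\mathbb E\lambda(\pi^{-1}A)=\nu(A).$$

*Step 4: maximality.* Given $w_n$, the law of $\zeta$ is $w_n\nu$. Choose $E=E(1,M)$ with $\nu(E^c)\le1/6$. Apply Lemma 11 to $\sigma_n$ with $\varepsilon=1/6$, and take expectations. We obtain $\mathbb P(w_n\in N_\kappa(\gamma_\zeta,M'))\ge1/2$ for all $n$. Under (M), Lemma 6 applies. ∎

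## 7. Proof of Theorem D

In both parts $G$ is not virtually cyclic, so (10) holds almost surely.

### Lower bounds on $\kappa$

Assume $\mu$ has finite first moment. Write $(x|y)_w$ for the ordinary Gromov product. We first show that $\{w_0,\dots,w_n\}$ is almost surely $O(\kappa(n))$-hyperbolic in the four-point sense.

Put $D=C_3\kappa(S_n)=O(\kappa(n))$. For $i,j\le n$, let $p\in[w_i,w_j]$ be nearest to $o$. Then $|p|\ge(w_i|w_j)_o$. By Lemma 1(a), $[o,p]$ begins both a $3$-path to $w_i$ and a $3$-path to $w_j$. So (10) gives
$$d(\sigma_i(r),\sigma_j(r))\le2D\qquad\text{for }r\le(w_i|w_j)_o.$$
Using this twice, we get
$$(w_i|w_k)_o\ge\min\{(w_i|w_j)_o,(w_j|w_k)_o\}-2D.$$
This inequality at one base point implies it at every base point of the set, with twice the constant.

Let $\delta(L)$ be the least four-point hyperbolicity constant of the ball of radius $L$ in $G$. Choose four points realizing it. There is a word of length $O(L)$, in a fixed finite subset of $\operatorname{supp}\mu$, whose prefixes visit all four. A given block of increments spells this word with probability at least $e^{-CL}$.

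Consider disjoint blocks and apply Borel–Cantelli. Almost surely, for all large integers $L$, the word occurs within the first $\lceil e^{2CL}\rceil$ steps. The walk then visits a translate of the four points. Therefore
$$\delta(L)=O\big(\kappa(e^{2CL})\big).\tag{12}$$

If $\delta(L)=o(L)$, then every asymptotic cone of $G$ is a real tree. By a theorem of Gromov (see [FS]), $G$ is then hyperbolic. With (12), this proves part 1.

If $G$ contains an undistorted $\mathbb Z^2$, then the unit ball of every asymptotic cone contains a bi-Lipschitz disc. Such a ball does not embed in a real tree, so it is not $0$-hyperbolic. Hence $\liminf\delta(L)/L>0$, and (12) gives $\liminf\kappa(t)/\log t>0$.

### Necessity of (T)

Now assume the hypotheses of part 2, with no moment assumption. Suppose $g_n\in A$ has Euclidean norm $k$. Let $V\subset A$ be the set of lattice points within Euclidean distance $k/4$ of $g_n/2$. Broken lines show that every point of $w_{n-1}V$ lies on a $q$-path from $w_{n-1}$ to $w_n$, for a uniform $q$.

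Apply Lemma 1(a) with $z=o$. It shows that each point of $w_{n-1}V$ lies on a $3q$-path from $o$ to $w_{n-1}$ or to $w_n$. Divide the points into two classes accordingly.

All these points have norm $O(S_n)$. By (10), there is $D=O(\kappa(S_n))$, with $D\ge1$, such that two points of one class at distance at least $2D$ have norms differing by at least $D$. So a $2D$-separated subset of $w_{n-1}V$ has $O(k/D+1)$ points.

When $k/D$ is large, however, $V$ has such a subset with at least $c(k/D)^2$ points, for a fixed $c>0$. Hence $k=O(D)$. Since $\operatorname{supp}\mu\setminus A$ is finite,
$$|g_n|=O(\kappa(S_n))\quad\text{almost surely}.$$

In particular $\max_{i\le n}|g_i|/S_n\to0$ almost surely. For nonnegative i.i.d. variables that are not identically zero, this is equivalent to finiteness of the mean; see [EKM, §6.2.6]. So $\mu$ has finite first moment, and the previous subsection applies.

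Finally $S_n=O(n)$, so $|g_n|=O(\kappa(n))$ almost surely. The second Borel–Cantelli lemma gives (T). ∎

## 8. Proof of Theorem E

Let $Z$ be a cusped space for $G$. Then $\partial Z$ is the Bowditch boundary, and $G\cup\partial Z$ is compact and metrizable. We use three known facts.

- The walk converges almost surely to $\partial Z$, with non-atomic hitting measure [MT]. For finite entropy this is the Poisson boundary [CFFT, Theorem 1.2]. That theorem requires a non-elementary action with a WPD element, which holds here because the action is proper.
- All but countably many $\zeta\in\partial Z$ are conical. For such $\zeta$ there are $p_j\in G$ with $p_j\to\zeta$, $p_j^{-1}\to b$ and $p_j^{-1}\zeta\to a\ne b$.
- If $U,U'\subset G\cup\partial Z$ are disjoint and closed, then for each $q$ there is $R(q)$ such that every $q$-path from $U\cap G$ to $U'\cap G$ meets $B(o,R(q))$. Indeed, a Floyd compactification maps continuously onto $G\cup\partial Z$ [Ge], and $q$-paths far from $o$ have small Floyd length [Kar].

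Let $\zeta$ be conical, and let $x_n\in G$ tend to $\zeta$. Take disjoint closed neighbourhoods $U$ of $b$ and $U'$ of $a$. For each large $j$ and all sufficiently large $n$, every $q$-path from $o$ to $x_n$ meets $B(p_j,R(q))$.

Given $k$, choose $k$ of the points $p_j$ with sufficiently large and rapidly increasing norms. They form a $k$-system for $x_n$ for all large $n$. So $x_n$ converges to a point $F(\zeta)\in\partial_*G$, which does not depend on the sequence. The map $F$ on conical points is equivariant. It is continuous by the approximation argument at the end of §3.

Suppose $F(\zeta')=F(\zeta)$ with $\zeta'\ne\zeta$, and let $x_n'\to\zeta'$. By (1), $\operatorname{reach}([o,x_n'],x_n)\to\infty$. By (S), for each large $j$, the geodesic $[o,x_n']$ meets $B(p_j,R(3))$ for all sufficiently large $n$.

We obtain terminal subsegments of these geodesics that leave every bounded set, with endpoints tending to $\zeta$ and $\zeta'$. This contradicts the third fact.

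So $F$ is injective, and hence is an equivariant Borel isomorphism onto its image. It carries the hitting measure on $\partial Z$ to the hitting measure on $\partial_*G$. ∎
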